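\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\id}{\operatorname{id}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Fun}{\operatorname{Fun}}
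\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Auteq}{\operatorname{Auteq}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ob}{\operatorname{ob}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ctr}{\mathbin{\lrcorner}}
\newcommand{\ov}{\overline}

\begin{document}

\title[Infinitely many Calabi-Yau categories of dimension three]
{Landau-Ginzburg Monodromy, Asymmetric Orbifolds\\
and Infinitely Many Deformation Classes of\\
Calabi-Yau Categories of Dimension Three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that connected, smooth and proper Calabi-Yau categories of dimension three
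fall into infinitely many deformation classes. The examples are cyclic quotients of
the derived category of a product of three cubic curves, by a group built from
the monodromy around the Landau-Ginzburg point. They are told apart by the
divisibility of the Euler pairing. Each has a three-dimensional second Hochschild
cohomology group, and yet is alone in its deformation class. This follows from
a Riemann relation which holds in every algebraic family of Calabi-Yau
categories with an abelian variety of autoequivalences.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The Landau-Ginzburg/Calabi-Yau correspondence suggests that a Calabi-Yau variety
is only one presentation of a more basic object, its category of B-branes.
For a Calabi-Yau hypersurface $X_W$ of degree $d$, Orlov \cite{Orlov} identified
$D^b(X_W)$ with the category of graded matrix factorizations of $W$.
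Chiodo-Iritani-Ruan \cite{CIR} matched this equivalence with the analytic
continuation of quantum $D$-modules, and lifted the monodromy to autoequivalences.
The loop around the Landau-Ginzburg (LG) point lifts to a functor of finite order
up to shift (Canonaco-Karp \cite{CK}):
\begin{equation}\label{eq:LG}
\tau=T_{\cO}\circ(\cO(1)\otimes-),\qquad \tau^d\cong[2],
\end{equation}
where $T_\cO$ is the spherical twist by the structure sheaf.

Other LG models, and the Kuznetsov components of many Fano varieties \cite{Kuz},
give categories which have all the formal properties of $D^b(X_W)$ but come from
no Calabi-Yau variety. These properties define the \emph{Calabi-Yau categories},
or noncommutative Calabi-Yau varieties: connected, smooth and proper dg categories
whose Serre functor is a shift. See \cite{Pertusi} for a survey.

It is a well-known open problem, usually attributed to Yau, whether projective
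Calabi-Yau threefolds form finitely many deformation classes. From the point of
view of the correspondence, the question should be put to Calabi-Yau categories of
dimension three. There are infinitely many topological types of
non-K\"ahler Calabi-Yau threefolds \cite{Friedman,HS}, but these do not answer it.
They are not algebraic spaces, so their derived categories are not smooth and proper
(To\"en-Vaqui\'e \cite{TV2}). The purpose of this paper is to show that the answer
for categories is negative. We refer the reader to \S\ref{sec:setup} for the
definitions.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every prime $p\equiv 5 \pmod 6$ there is a Calabi-Yau category $\cX_p$ of
dimension three over $\CC$ with the following properties.

{\rm (i)} The groups $\HH^0(\cX_p),\dots,\HH^6(\cX_p)$ have dimensions
$1,3,3,2,3,3,1$.

{\rm (ii)} The Euler pairing of $\cX_p$ takes values in $p\ZZ$, and takes the value
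$6p$.

{\rm (iii)} Every Calabi-Yau category which is deformation equivalent to $\cX_p$
is equivalent to $\cX_p$.
\end{thm}

\begin{cor}\label{cor:intro}
Calabi-Yau categories of dimension three form infinitely many deformation classes.
Infinitely many of these classes have the same Hochschild cohomology and contain the
derived category of no smooth projective variety.
\end{cor}

Indeed, (ii) shows that the $\cX_p$ are pairwise inequivalent. On a smooth projective
threefold with trivial canonical bundle, $\HH^1=H^1(\cO)\oplus H^0(\Omega^2)$ has even
dimension, so by (i) no $\cX_p$ is its derived category.

Part (iii) is not an infinitesimal rigidity statement, because $\HH^2(\cX_p)\neq0$.
We show that no nonzero class in $\HH^2(\cX_p)$ is tangent to an \emph{algebraic}
family. The reason is the following general constraint.

\begin{thm}[Theorem \ref{thm:Riemann}]\label{thm:intro2}
Let $\cX$ be a Calabi-Yau category such that the identity component of its group of
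autoequivalences is covered by an abelian variety $B$, as in
Definition \ref{defn:abelian}. There is a natural linear map
$\kappa\colon\HH^2(\cX)\to H^1(B,T_B)$ such that the leading term $\xi$ of any algebraic
one-parameter deformation of $\cX$ satisfies $\kappa(\xi)\ctr\ell=0$ in $H^2(B,\cO)$
for some ample class $\ell$ on $B$.
\end{thm}

For $\cX_p$ the classes $\kappa(\xi)$ are skew-symmetric matrices. The deformations
which preserve a polarization are symmetric with respect to a positive Hermitian form,
and the two conditions force $\xi=0$.

We should say what is \emph{not} proved. Our categories have $\HH^1\neq0$. Finiteness
remains open for the strict Calabi-Yau categories of dimension three, those with
$\HH^1=0$, and our result has no bearing on Yau's problem for varieties. We obtain
infinitely many components of the moduli problem, not unbounded Hochschild numbers.
We do not know whether $\cX_p$ is an admissible subcategory of the derived category of
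a variety.

\subsection{Asymmetric orbifolds}
We explain where the examples come from. Nothing in this subsection is used in the
proofs.

Let $E$ be the cubic curve with an automorphism $\sigma$ of order three. The LG
monodromy $\tau$ and the automorphism $\sigma$ both act on the two-dimensional space
$\HH^1(E)$ without invariants, but their product $g$ fixes a line. In the language of
string theory, $g$ rotates the left-movers and not the right-movers. Quotients by such
symmetries are the \emph{asymmetric orbifolds} of Narain-Sarmadi-Vafa \cite{NSV}.
The quotient of $D^b(E^3)$ by $(g\boxtimes g\boxtimes g)[-2]$ is modelled on the
type II vacua with $\mathcal N=5$ supersymmetry of Ferrara-Kounnas \cite{FK}, and
more precisely on the $\ZZ/3$-orbifold of the $SU(3)^3$ torus described in
\cite[\S3.3]{Bianchi}. Our cancellation of the obstruction to the group action
corresponds to their level matching condition. To obtain $\cX_p$ we divide further by
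an isotropic translation of order $p$, in imitation of Kneser's construction of
neighbouring lattices.

Heuristically, the choices of B-model in such a vacuum are parametrized by the compact
twistor space $SO(6)/U(3)\cong\PP^3$, and the $\cX_p$ are rational points in it. They
behave like the algebraic members of a twistor family of flat manifolds
(cf.\ \cite{Rogov}), with the difference that there is no other direction in which to
deform. We expect them to be joined by analytic families of categories without a
generator, of the kind studied for tori in \cite{BBP,ACHRW}.

On the technical side we rely on the theory of equivariant categories of Perry
\cite{Perry} and Beckmann-Oberdieck \cite{BO}. The idea that smoothness and properness
force a complex torus to be algebraic, by way of a moduli space of objects, is due to
To\"en-Vaqui\'e \cite{TV1,TV2}. In our situation the objects need not deform, and we
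apply the idea to the moduli space of autoequivalences instead.

\subsection{Plan of the paper}
Section \ref{sec:setup} contains the definitions, the known results that we use, and
the precise statements. In Section \ref{sec:construction} we construct $\cX_p$ and
compute its Hochschild cohomology. In Section \ref{sec:Euler} we study its Euler
pairing. In Section \ref{sec:Riemann} we prove the Riemann relation, and in
Section \ref{sec:isolated} we apply it to $\cX_p$.

\medskip
\noindent{\bf Notation}
\medskip

\begin{tabular}{ll}
$R_k$ & the ring $\CC[t]/(t^{k+1})$ (\S\ref{subsec:moduli})\\
$(B,\rho)$, $c$, $\kappa$ & an abelian family and its linear maps (\S\ref{subsec:statements})\\
$E$, $\sigma$ & the Klein cubic and its automorphism of order three (\S\ref{subsec:Klein})\\
$g$ & the twisted LG monodromy $\tau\circ\sigma^*$ (\S\ref{subsec:Klein})\\
$\varrho_m$, $m\in J$ & translations composed with flat line bundles (\S\ref{subsec:Klein})\\
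$F\subset J$ & the elliptic curve fixed by $g$ (\S\ref{subsec:Klein})\\
$A$, $\gamma$, $G$ & $E^3$, an autoequivalence of order $3p$, and $\langle\gamma\rangle$ (\S\ref{subsec:action})
\end{tabular}

\section{Calabi-Yau categories and main statements}\label{sec:setup}

\subsection{Categories and families}
A \emph{category} over a commutative $\CC$-algebra is a small, pretriangulated and
idempotent complete dg category over it. If $\cX$ and $\cX'$ are smooth and proper,
then so is the category of functors $\Fun(\cX,\cX')=\cX^{\rm op}\otimes\cX'$, and its
formation commutes with base change. We write $\End(\cX)=\Fun(\cX,\cX)$. For a smooth
projective variety $X$ we have $\End(D^b(X))=D^b(X\times X)$. For $\Psi\in\End(\cX)$
we set
\[
\HH^*(\cX,\Psi)=\Ext^*(\id,\Psi),\qquad \HH^*(\cX)=\HH^*(\cX,\id),
\]
and we write $\HH^*(X,\Psi)$ when $\cX=D^b(X)$.

\begin{defn}
A \emph{Calabi-Yau category of dimension $d$} is a smooth and proper category $\cX$
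over $\CC$ whose Serre functor is isomorphic to $[d]$, and which is connected in the
sense that $\HH^{<0}(\cX)=0$ and $\HH^0(\cX)=\CC$.

A \emph{family} is a smooth and proper category $\cY$ over an affine scheme $S$ of
finite type over $\CC$ whose closed fibres $\cY_s$ are Calabi-Yau categories of
dimension $d$. \emph{Deformation equivalence} is the equivalence relation generated by
being equivalent to two closed fibres of one family over a connected base. We say that
$\cX$ is \emph{isolated} if every category deformation equivalent to $\cX$ is
equivalent to $\cX$.
\end{defn}

No polarization, stability condition or geometric origin is required of a family.
Two closed points of a connected base are joined by a chain of curves, so it is enough
to consider families over smooth connected affine curves.

The Hochschild homology modules of a smooth and proper category over a
$\CC$-algebra are finitely generated projective (Kaledin; Mathew
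\cite[Theorem 1.3]{Mathew}). Since $\HH^i(\cY_s)\cong\HH_{d-i}(\cY_s)$, the numbers
$\dim\HH^i(\cY_s)$ are constant in a connected family.

\subsection{Moduli and obstructions}\label{subsec:moduli}
To\"en-Vaqui\'e \cite[\S3]{TV1} proved that the objects of a smooth and proper
category form a locally geometric derived stack, locally of finite presentation, with
tangent complex $R\Hom(M,M)[1]$ at $M$. The simple objects without negative
self-extensions form a $\mathbb G_m$-gerbe over an algebraic space. We use two
consequences.

\subsubsection{Spaces of equivalences}
Let $\cY$, $\cY'$ be families over a smooth variety $S$. The equivalences between
them form a $\mathbb G_m$-gerbe over a quasi-separated algebraic space
$\Isom_S(\cY,\cY')$, locally of finite type over $S$. The tangent space of its fibre at
an equivalence $\Psi\colon\cY_s\to\cY'_s$ is $\Ext^1(\Psi,\Psi)\cong\HH^1(\cY_s)$.
We write $\Aut_S(\cY)=\Isom_S(\cY,\cY)$; see also \cite[Proposition 8.2]{HP}. This is
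a group algebraic space, so its fibres are smooth by Cartier's theorem.

\subsubsection{Obstruction classes}\label{subsubsec:ob}
Set $R_k=\CC[t]/(t^{k+1})$. Let $\cD$ be a smooth and proper category over $R_k$,
with $k\ge1$, and let $U$ be a smooth variety. Let $M$ be an object of
$\cD\otimes_{R_k}\Perf(U\times\Spec R_{k-1})$, with reduction $M_0$ modulo $t$.
There is a class
\[
\ob(M)\in\Ext^2(M_0,M_0)
\]
which vanishes if and only if $M$ lifts to $U\times\Spec R_k$. In that case the
isomorphism classes of lifts form a torsor under $\Ext^1(M_0,M_0)$.

Concretely, $R_k$ is a homotopy fibre product $R_{k-1}\times_{\CC\oplus\CC[1]}\CC$.
The base change of $M$ along $R_{k-1}\to\CC\oplus\CC[1]$ is a deformation of $M_0$,
the class $\ob(M)$ classifies it, and a lift of $M$ is a trivialization of it. This
description has two formal consequences.
\begin{itemize}
\item[(O1)] If $\Psi$, $\Psi'$ are composable functors defined over $R_{k-1}$ between
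categories defined over $R_k$, then
$\ob(\Psi\Psi')=\ob(\Psi)\,\Psi'_0+\Psi_0\ob(\Psi')$.
\item[(O2)] If $M$ lifts over each member of an affine cover of $U$, the differences of
the local lifts form a \v Cech cocycle. Up to sign, it represents the image of $\ob(M)$
in the $(1,1)$-term of the spectral sequence
$H^i(U,\mathcal Ext^j(M_0,M_0))\Rightarrow\Ext^{i+j}(M_0,M_0)$.
\end{itemize}

\subsection{Group actions}\label{subsec:groups}
Let $\cD$ be a Calabi-Yau category and $G$ a finite group. A homomorphism from $G$ to
the group $\Auteq(\cD)$ of isomorphism classes of autoequivalences has an
\emph{anomaly} in $H^3(G,\CC^\times)$. It is the class of the cocycle which measures
the failure of associativity of a choice of isomorphisms
$\Psi_{\gamma}\Psi_{\gamma'}\cong\Psi_{\gamma\gamma'}$, and it vanishes if and only if
the homomorphism comes from an action \cite[Theorem 2.1]{BO}. There is no further
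obstruction at the dg level, because $\HH^{<0}(\cD)=0$. By its definition, the anomaly
is compatible with pull-back along group homomorphisms and is additive under external
products.

Given an action, let $\cD^G$ be the equivariant category. We write $\ov M$ for the
object of $\cD$ underlying $M\in\cD^G$, so that
$\Ext^*(M,M')=\Ext^*(\ov M,\ov{M}{}')^G$. The forgetful functor has a two-sided adjoint
$\Ind$, with $\ov{\Ind M}=\bigoplus_{\gamma\in G}\gamma M$.

\begin{lem}\label{lem:free}
Let $G$ act on a Calabi-Yau category $\cD$ of dimension $d$. Suppose that $G$ acts
trivially on the line $\HH_d(\cD)$ and that $\HH^*(\cD,\gamma)=0$ for all $\gamma\ne1$.
Then $\cD^G$ is a Calabi-Yau category of dimension $d$, the natural ring homomorphism
$\HH^*(\cD)^G\to\HH^*(\cD^G)$ is an isomorphism, and
\begin{equation}\label{eq:chi}
\chi(M,M')=\frac1{|G|}\,\chi(\ov M,\ov{M}{}').
\end{equation}
\end{lem}
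\begin{proof}
The category $\cD^G$ is proper, and $\Ind$ of a generator is a generator. Bimodules
over $\cD^G$ are $(G\times G)$-equivariant bimodules over $\cD$, and the diagonal
corresponds to $\bigoplus_\gamma\gamma$. This is compact, so $\cD^G$ is smooth
\cite[Lemmas 3.7, 4.7]{Perry}. The statement on Hochschild cohomology is a case of
Perry's formula $\HH^*(\cD^G)=(\bigoplus_\gamma\HH^*(\cD,\gamma))^G$
\cite[Theorem 4.4, Remark 4.5]{Perry}. The Serre functor of $\cD^G$ is induced by the
Serre functor $\mathsf S$ of $\cD$ \cite[\S5]{BO}. An isomorphism $[d]\to\mathsf S$
spans $\HH_d(\cD)$, so it is equivariant and descends to $\cD^G$ (cf.\ \cite[\S6]{BO}).

The number $\chi(M,M')$ is the average of the supertraces of the elements
$\gamma\in G$ on $\Ext^*(\ov M,\ov{M}{}')$. The functor $R\Hom(\ov M,-)$ and the
linearization of $M$ induce a linear map $\HH_0(\cD,\gamma)\to\CC$. It sends the
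class defined by the linearization of $M'$ to this supertrace (see \cite{Pol}).
For $\gamma\neq1$ we have $\HH_0(\cD,\gamma)\cong\HH^d(\cD,\gamma)=0$, and
\eqref{eq:chi} follows.
\end{proof}

\subsection{Statements of the main results}\label{subsec:statements}

\begin{thm}\label{thm:main}
Let $p\equiv5\pmod6$ be a prime and let $E$ be the Klein cubic. There is an action of
$G=\ZZ/3p$ on $D^b(E^3)$ such that $\cX_p=D^b(E^3)^G$ is a Calabi-Yau category of
dimension three, and the following holds.

{\rm (i)} The ring $\HH^*(\cX_p)$ is an exterior algebra on three generators of
degree one and one generator of degree three.

{\rm (ii)} We have $\chi(M,M')\in p\ZZ$ for all $M,M'\in\cX_p$, and $\chi(M,M')=6p$ for
some $M,M'$.

{\rm (iii)} The category $\cX_p$ is isolated.
\end{thm}

The three parts are proved in \S\ref{subsec:HH}, \S\ref{sec:Euler} and
\S\ref{sec:isolated}. To state the criterion behind (iii) we need a definition.

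\begin{defn}\label{defn:abelian}
An \emph{abelian family} on a Calabi-Yau category $\cX$ consists of an abelian variety
$B$ and a family of autoequivalences $\rho\in\End(\cX)\otimes D^b(B)$, such that
$\rho_0\cong\id$ and the classifying morphism $B\to\Aut(\cX)$ is \'etale.
\end{defn}

We identify $\Ext^*(\rho,\rho)$ with the graded commutative algebra
$H^*(B,\cO)\otimes\HH^*(\cX)$ by $a\mapsto a\rho$. The differential of the classifying
morphism is then an isomorphism $T_B\cong\cO_B\otimes\HH^1(\cX)$. Conjugation by $\rho$
is an automorphism $\Ad_\rho$ of this algebra. Restricting to $0\in B$, we see that for
$a\in\HH^*(\cX)$ the component of $\Ad_\rho(a)$ in $H^0(B,\cO)\otimes\HH^*(\cX)$ is
$a$. We can therefore define linear maps
\[
c\colon\HH^1(\cX)\to H^1(B,\cO),\qquad
\kappa\colon\HH^2(\cX)\to H^1(B,\cO)\otimes\HH^1(\cX)=H^1(B,T_B)
\]
by
\begin{equation}\label{eq:Ad}
\Ad_\rho(u)=u+c(u),\qquad \Ad_\rho(\xi)\equiv\xi+\kappa(\xi)\mod H^2(B,\cO).
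\end{equation}
Since $\Ad_\rho$ is multiplicative, we have
\begin{equation}\label{eq:kappa}
\kappa(uv)=c(u)\otimes v-c(v)\otimes u\qquad\text{for }u,v\in\HH^1(\cX).
\end{equation}

Let $\cY$ be a family over a smooth connected curve $S$, with $\cY_0=\cX$ for a point
$0\in S$. A local parameter $t$ at $0$ gives morphisms $\Spec R_k\to S$. A
\emph{trivialization of order $k-1$} is an $R_{k-1}$-linear equivalence
$\varphi\colon\cX\otimes R_{k-1}\to\cY_{R_{k-1}}$ which reduces to the identity. The
obstruction to extending it to order $k$ is a class $\ob(\varphi)\in\HH^2(\cX)$. This is
the leading term referred to in Theorem \ref{thm:intro2}.

\begin{thm}\label{thm:Riemann}
Let $\cX$ be a Calabi-Yau category with an abelian family $(B,\rho)$.

{\rm (i)} For every family $\cY$ as above, there is an ample class
$\ell\in H^1(B,\Omega^1_B)$ such that
\[
\kappa(\ob(\varphi))\ctr\ell=0\quad\text{in }H^2(B,\cO)
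\]
for every trivialization $\varphi$ of any order.

{\rm (ii)} Suppose that $\kappa(\xi)\ctr\ell\ne0$ for every nonzero $\xi\in\HH^2(\cX)$
and every ample class $\ell$. Then $\cX$ is isolated.
\end{thm}

\section{Construction of the categories}\label{sec:construction}

\subsection{The LG monodromy of the Klein cubic}\label{subsec:Klein}
Let $\omega=e^{2\pi i/3}$ and set
\[
E=\{x_1^2x_2+x_2^2x_3+x_3^2x_1=0\}\subset\PP^2,\qquad
\sigma[x_1:x_2:x_3]=[x_1:\omega x_2:\omega^2x_3].
\]
The curve $E$ is smooth, and $\sigma$ is an automorphism of order three whose fixed
points are the three co-ordinate points $q_1,q_2,q_3$. We take $q_1$ as the origin of
$E$, so that $1+\sigma+\sigma^2=0$ as endomorphisms of $E$. With $\tau$ as in
\eqref{eq:LG}, we define
\[
g=\tau\circ\sigma^*=T_\cO\circ(\cO(1)\otimes-)\circ\sigma^*.
\]
Recall that $T_\cO$ has kernel $\cO_{E\times E}(-\Delta)[1]$.

Let $t_x$ be the translation by $x\in E$ and set $P_y=\cO_E(y-q_1)$. For a line bundle
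$\Lambda$ of degree $e$ we have $t_{x*}\Lambda\cong\Lambda\otimes P_{ex}$. Put
$J=E\times E$ and
\[
\varrho_m=P_y\otimes t_{x*}(-)\qquad\text{for }m=(x,y)\in J.
\]
The Poincar\'e bundle $\cP$ makes these functors into a family $\varrho$ over $J$.
It identifies $J$ with the identity component of $\Aut(D^b(E))$ \cite{Rouquier}, and so
$\Lie J$ with $\HH^1(E)$. In particular, conjugation by any autoequivalence $\Psi$
induces an automorphism $\Psi_*$ of $J$.

Let $N=H^0(E,\ZZ)\oplus H^2(E,\ZZ)$, with co-ordinates $(r,e)$ given by rank and degree.

\begin{lem}\label{lem:g}
{\rm (i)} We have $g^3\cong[2]$.

{\rm (ii)} The functor $g$ acts on $H^1(E)$ as $\sigma^*$, and on $N$ by
$(r,e)\mapsto(-2r-e,\,3r+e)$.

{\rm (iii)} We have $g_*(x,y)=\sigma^{-1}(-2x+y,\,-3x+y)$. The fixed locus of $g_*$ is
the elliptic curve
\[
F=\{(x,\,2x+\sigma x)\mid x\in E\},
\]
and the eigenvalues of $g$ on $\HH^1(E)$ are $1$ and a primitive cube root of unity.
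\end{lem}
\begin{proof}
Since $\sigma^*$ preserves $\cO$ and $\cO(1)$, it commutes with $\tau$. Hence (i)
follows from \eqref{eq:LG}. Tensoring by $\cO(1)$ and $T_\cO$ act trivially on $H^1(E)$.
They act on $N$ by $(r,e)\mapsto(r,e+3r)$ and $(r,e)\mapsto(r-e,e)$ respectively.
This gives (ii).

Conjugation by $\sigma^*$ acts on $J$ by $\sigma^{-1}$, and conjugation by
$\cO(1)\otimes-$ acts by $(x,y)\mapsto(x,y-3x)$. The twist $T_\cO$ commutes with
translations. For $y\neq0$ write
$T_\cO\varrho_{(0,y)}T_\cO^{-1}\cong\varrho_{(x',y')}$. This functor fixes
$T_\cO(\cO_{q_1})=\cO(-q_1)[1]$, so $x'=y'$. It sends $\cO=T_\cO(\cO)$ to
$T_\cO(P_y)=P_y$, so $y'=y$. Thus $T_\cO$ acts by $(x,y)\mapsto(x+y,y)$, and the formula
for $g_*$ follows. The fixed locus is found from $(\sigma-1)(2+\sigma)=-3$. Finally,
the integer matrix in the formula has eigenvalues $\omega,\omega^2$, and $\sigma^{-1}$
acts on $\Lie E$ by one of these.
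\end{proof}

\subsection{Vanishing of twisted sectors}
From now on $p$ is a prime with $p\equiv5\pmod 6$. The next lemma is the reason for
choosing the Klein model of $E$, in which the fixed points of $\sigma$ are not
collinear.

\begin{lem}\label{lem:vanish}
Let $m\in J$ satisfy $pm=0$. Then $\HH^*(E,\Psi)=0$ for $\Psi=g\varrho_m$ and for
$\Psi=(g\varrho_m)^{-1}$. If $m\ne0$, the same holds for $\Psi=\varrho_m$.
\end{lem}
\begin{proof}
For any $m=(x,y)\in J$ we have $g\varrho_m=T_\cO\circ(L_m\otimes a_{m*}(-))$, where
$a_m=\sigma^{-1}t_x$ and $L_m=\cO(1)\otimes\sigma^*P_y$. The kernel of this functor is
the shifted line bundle $(a_m\times\id)^*\bigl((L_m\boxtimes\cO)(-\Delta)\bigr)[1]$.
The automorphism $a_m$ has three simple fixed points, so the line bundle restricts to the
diagonal as
\[
Q_m=a_m^*L_m\otimes\cO(-\Fix a_m)\in\Pic^0(E).
\]
Therefore $\HH^*(E,g\varrho_m)\cong H^*(E,Q_m)$, and we have to show that $Q_m$ is
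nontrivial.

We have $Q_0=\cO(1)\otimes\cO(-q_1-q_2-q_3)$. This is nontrivial because the $q_i$ are
not collinear. Its cube is trivial because $x_1x_2x_3$ cuts out $3(q_1+q_2+q_3)$.
The map $m\mapsto Q_m\otimes Q_0^{-1}$ is a morphism of abelian varieties preserving the
origin, hence a homomorphism. If $pm=0$, it follows that $Q_m^{p}\cong Q_0^{p}$, which
is nontrivial.

Next, $\HH^*(E,\Psi^{-1})=\Ext^*(\Psi,\id)$ is dual to $\HH^{2-*}(E,\Psi)$ by Serre
duality on $E\times E$. Finally, for $m\ne0$ the kernel of $\varrho_m$ is either
supported away from the diagonal, or is a nontrivial line bundle of degree zero on it.
\end{proof}

\subsection{Cancellation of the anomaly}\label{subsec:action}
Choose a point $s\in F$ of order $p$. Choose integers $a,b$ with
\begin{equation}\label{eq:isotropic}
1+a^2+b^2\equiv0\pmod p.
\end{equation}
They exist because $a^2$ and $-1-b^2$ each take $(p+1)/2$ values modulo $p$. On $A=E^3$
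consider
\[
\Phi=(g\boxtimes g\boxtimes g)[-2],\qquad
h=\varrho_s\boxtimes\varrho_{as}\boxtimes\varrho_{bs},\qquad \gamma=\Phi h.
\]
By Lemma \ref{lem:g} we have $\Phi^3=1$, $h^p=1$ and $\Phi h=h\Phi$ in
$\Auteq(D^b(A))$. Neither $\Phi$ nor $h$ is trivial, so
$G=\langle\gamma\rangle=\langle\Phi\rangle\times\langle h\rangle$ is cyclic of order $3p$.

\begin{pro}\label{pro:action}
The inclusion $G\subset\Auteq(D^b(A))$ comes from an action of $G$.
\end{pro}
\begin{proof}
A class in $H^3(G,\CC^\times)$ vanishes if its restrictions to the Sylow subgroups
vanish. We treat the two subgroups in turn.

Let $\alpha\in H^3(\ZZ/p,\CC^\times)$ be the anomaly of $j\mapsto\varrho_{js}$ on
$D^b(E)$. The group $H^3(\ZZ/p,\CC^\times)=H^4(\ZZ/p,\ZZ)$ is generated by the square of
a class in $H^2(\ZZ/p,\ZZ)=\Hom(\ZZ/p,\CC^\times)$. So multiplication by $a$ on $\ZZ/p$
acts on it by $a^2$. The anomaly of $\langle h\rangle$ is therefore
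$(1+a^2+b^2)\alpha$, which is zero by \eqref{eq:isotropic}.

For $\langle\Phi\rangle$, fix an isomorphism $\theta\colon g^3\to[2]$. We regard $[2]$
as tensoring by the complex $\CC[2]$. This commutes canonically with every functor, and
the symmetry of $\CC[2]\otimes\CC[2]$ is the identity. The two isomorphisms
$\theta g,\,g\theta\colon g^4\to g[2]$ differ by a scalar, say
$\theta g=\lambda\cdot g\theta$. Moving $\theta$ across three copies of $g$ gives
$\theta g^3=\lambda^3\cdot g^3\theta$. On the other hand, by the interchange law,
$\theta g^3$ and $g^3\theta$ have the same composite with
$\theta[2]\colon g^3[2]\to[4]$. Hence $\lambda^3=1$.

Now $\Theta=\theta\boxtimes\theta\boxtimes\theta$ gives an isomorphism $\Phi^3\to\id$
with $\Theta\Phi=\lambda^3\cdot\Phi\Theta=\Phi\Theta$. Thus applying $\Theta$ to three
consecutive factors of a power of $\Phi$ gives the same result for any choice of the
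factors. The isomorphisms $\Phi^i\Phi^j\cong\Phi^{(i+j)\bmod3}$ defined by $\Theta$ are
then associative, and the anomaly of $\langle\Phi\rangle$ vanishes.
\end{proof}

We fix such an action and set $\cX_p=D^b(A)^G$.

\subsection{Hochschild cohomology}\label{subsec:HH}
We check the hypotheses of Lemma \ref{lem:free}. Let $0<k<3p$. Up to shift, $\gamma^k$
is an external product whose first factor is $g^k\varrho_{ks}$. Up to a further shift,
this factor is $\varrho_{ks}$ with $ks\ne0$, or $g\varrho_{ks}$, or
$(g\varrho_{-ks})^{-1}$, according as $k\equiv0,1,2\pmod3$. By Lemma \ref{lem:vanish}
and the K\"unneth formula,
\[
\HH^*(A,\gamma^k)=0\qquad\text{for }0<k<3p.
\]
The element $h$ lies in a connected group of autoequivalences and acts trivially on
$H^*(A)$. By Lemma \ref{lem:g} (ii), $g$ acts on $H^{1,0}(E)$ by a cube root of unity.
Hence $G$ acts trivially on $\HH_3(A)=H^{1,0}(E)^{\otimes3}$. Lemma \ref{lem:free} now
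shows that $\cX_p$ is a Calabi-Yau category of dimension three and that
$\HH^*(\cX_p)=\HH^*(A)^G$.

The ring $\HH^*(A)$ is the exterior algebra on $\HH^1(A)=\Lie J^3$, on which $h$ acts
trivially. By Lemma \ref{lem:g} (iii) we have $\HH^1(A)=V\oplus V'$, where
$V=\Lie F^3$ is fixed by $\Phi$ and $V'$ is a three-dimensional space on which $\Phi$
acts by a primitive cube root of unity. Therefore
\begin{equation}\label{eq:HH}
\HH^*(\cX_p)=\textstyle\bigwedge^*V\otimes\bigl(\CC\oplus\bigwedge^3V'\bigr).
\end{equation}
This proves Theorem \ref{thm:main} (i). In particular $\HH^1(\cX_p)=V$ and
$\HH^2(\cX_p)=\bigwedge^2V$.

\section{The Euler pairing}\label{sec:Euler}
Here we prove Theorem \ref{thm:main} (ii). This is where the congruence
$p\equiv2\pmod3$ is used.

\begin{lem}\label{lem:divisible}
If $M\in D^b(A)$ satisfies $\Phi M\cong M$ and $hM\cong M$, then
$\ch(M)\in p\cdot N^{\otimes3}$.
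\end{lem}
\begin{proof}
The even cohomology of $A$ is the sum of $N^{\otimes3}$ and three K\"unneth components of
the form $H^1(E)\otimes H^1(E)\otimes N$, each preserved by $\Phi$. The part of $\ch(M)$
in such a component is a Hodge class, so it lies in
$(H^{1,0}\otimes H^{0,1}\oplus H^{0,1}\otimes H^{1,0})\otimes N$. By
Lemma \ref{lem:g} (ii), $g\otimes g$ acts trivially on the first factor, and $g$ has no
invariants on $N$. Since $\ch(M)$ is $\Phi$-invariant, this part is zero. Thus
$\ch(M)\in N^{\otimes3}\otimes\mathbb Q$.

Let $r$ and $e$ be the coefficients of $1\otimes1\otimes1$ and
$[{\rm pt}]\otimes1\otimes1$ in $\ch(M)$. Since $c_1(M)$ has no mixed K\"unneth
component, $\det M$ is an external product $\Lambda_1\boxtimes\Lambda_2\boxtimes\Lambda_3$,
with $\deg\Lambda_1=e$ and $\rank M=r$. Write $s=(x,y)$, where $y=2x+\sigma x$. Taking
determinants in $hM\cong M$ gives $P_y^{r}\otimes t_{x*}\Lambda_1\cong\Lambda_1$, that is,
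\[
0=ry+ex=(2r+e)x+r\,\sigma x .
\]
As $p\equiv2\pmod3$, the automorphism $\sigma$ has no eigenvector in the $p$-torsion
subgroup $E[p]$. So $x$ and $\sigma x$ form a basis of $E[p]$, and $p$ divides $r$ and $e$.

Now apply the Fourier-Mukai transform of $E$ in the second factor, the third factor, or
both. The Chern character of the resulting object again lies in
$N^{\otimes3}\otimes\mathbb Q$, with $1$ and $[{\rm pt}]$ exchanged up to sign in those
factors. The object is invariant under a conjugate of $h$, which has the form
$\varrho_s\boxtimes\varrho_{m}\boxtimes\varrho_{m'}$. These are the only properties used
in the previous paragraph. Hence all eight coefficients of $\ch(M)$ are integers
divisible by $p$.
\end{proof}

Let $M,M'\in\cX_p$. The lemma applies to $\ov M$ and $\ov{M}{}'$, so $p^2$ divides
$\chi(\ov M,\ov{M}{}')$ by Riemann-Roch. By \eqref{eq:chi} this number equals
$3p\,\chi(M,M')$. Hence $p$ divides $\chi(M,M')$.

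By Lemma \ref{lem:g} (ii), the objects $\cO_E$, $g\cO_E$, $g^2\cO_E$ have ranks
$1,-2,1$. For a point $z\in A$, adjunction gives
\[
\chi(\Ind\cO_z,\Ind\cO_A)=\sum_{k=0}^{3p-1}\chi(\cO_z,\gamma^k\cO_A)
=-\sum_{k=0}^{3p-1}\rank(\gamma^k\cO_A)=-p\,(1-8+1)=6p.
\]
This completes the proof of Theorem \ref{thm:main} (ii).

\section{The Riemann relation}\label{sec:Riemann}
This section is devoted to the proof of Theorem \ref{thm:Riemann}. It does not depend on
\S\S\ref{sec:construction}--\ref{sec:Euler}. Spaces of equivalences need not be separated,
and the arguments below do not assume that they are.

\subsection{Smoothness of spaces of equivalences}

\begin{lem}\label{lem:smooth}
Let $\cY$, $\cY'$ be families over a smooth connected variety $S$. The locus where
$\cI=\Isom_S(\cY,\cY')\to S$ is smooth is open and closed in $\cI$.
\end{lem}
\begin{proof}
Openness is clear. The number $n=\dim\HH^1(\cY_s)$ does not depend on $s$, so the
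tangent space of the fibre has dimension $n$ at every closed point of $\cI$. The smooth
locus therefore has pure dimension $n+\dim S$. At a closed point $z$ of its closure we get
\[
n+\dim S\le\dim_z\cI\le\dim T_z\cI\le n+\dim S.
\]
So $\cI$ is nonsingular at $z$, and $T_z\cI$ maps onto the tangent space of $S$.
\end{proof}

\subsection{A polarization}
Let $\cY$ be a family over a smooth connected curve $S$ with $\cY_0=\cX$, and let
$(B,\rho)$ be an abelian family on $\cX$, with $\dim B=n$. Let $\cG$ be the connected
component of $\Aut_S(\cY)$ which contains the identity section. The generic fibre of
$\Aut_S(\cY)$ is smooth, so Lemma \ref{lem:smooth} shows that $\cG\to S$ is smooth. The
family $\rho$ defines an \'etale morphism $f\colon B\to\cG_0$ to the fibre over $0$.

\begin{lem}\label{lem:ample}
There is a line bundle $\cL$ on $\cG$ such that $f^*\cL$ is ample.
\end{lem}
\begin{proof}
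Choose an affine \'etale neighbourhood $(U,u)\to(\cG,f(0))$ and functions
$w_1,\dots,w_n$ vanishing at $u$ which define an \'etale morphism
$U\to S\times\mathbb A^n$. Let $D\subset\cG$ be the closure of the image of
$\{w_1\cdots w_n=0\}$. It is a divisor, and it is Cartier because $\cG$ is smooth. Each
hypersurface $\{w_i=0\}$ is smooth over $S$, so every component of $D$ dominates $S$.
Hence $D$ contains no component of $\cG_0$, and $f^*D$ is an effective divisor on $B$.

The germ of $f^*D$ at the origin contains $n$ smooth branches whose tangent hyperplanes
meet only in zero. An effective divisor on an abelian variety which is not ample is
invariant under translation by a nonzero abelian subvariety \cite[\S6]{Mumford}. The Lie
algebra of that subvariety would be tangent to each of the $n$ branches, which is
impossible. So we can take $\cL=\cO(D)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:Riemann} (i)}
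Set $\ell=c_1(f^*\cL)$. Let $\varphi$ be a trivialization of order $k-1$, and put
$\xi=\ob(\varphi)$.

\medskip
\noindent{\bf (Step 1)} Consider the family $\rho'=\varphi\rho\varphi^{-1}$ of
autoequivalences of $\cY_{R_{k-1}}$, parametrized by $B$. The constant family $\rho$ and
the identity functor lift to order $k$. By (O1) we get $\ob(\varphi^{-1})=-\xi$ and
\[
\ob(\rho')=\xi\rho-\rho\xi=(\xi-\Ad_\rho\xi)\,\rho .
\]
By \eqref{eq:Ad}, this class has no component in $H^0(B,\cO)\otimes\HH^2(\cX)$, so it
vanishes on every affine open subset of $B$. We can therefore choose an affine cover
$\{U_i\}$ of $B$ and lifts $\rho'_i$ of $\rho'$ to $U_i\times\Spec R_k$. By (O2), their
differences form a cocycle with class $\pm\kappa(\xi)$ in
$H^1(B,\cO)\otimes\HH^1(\cX)=H^1(B,T_B)$.

\medskip
\noindent{\bf (Step 2)} The family $\rho'$ defines a morphism
$B\times\Spec R_{k-1}\to\cG_{R_{k-1}}$. Both sides are smooth over $R_{k-1}$ and the
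morphism reduces to $f$, so it is \'etale. By the topological invariance of the \'etale
site it extends to an \'etale morphism
\[
B_k\longrightarrow\cG_{R_k},
\]
where $B_k$ is a smooth $R_k$-scheme which lifts $B\times\Spec R_{k-1}$. Each $\rho'_i$
defines a morphism $U_i\times\Spec R_k\to\cG_{R_k}$. This lifts uniquely to $B_k$ and
trivializes $B_k$ over $U_i$. Two such trivializations differ by $t^k$ times the vector
field which corresponds to the difference of $\rho'_i$ and $\rho'_j$. Hence the class of
$B_k$ in $H^1(B,T_B)$, relative to the trivial lift $B\times\Spec R_k$, is
$\pm\kappa(\xi)$.

\medskip
\noindent{\bf (Step 3)} Let $\cL'$ be the pull-back of $\cL$ to $B\times\Spec R_{k-1}$.
It extends to $B_k$, again by pull-back. It also extends to $B\times\Spec R_k$, because
the Picard scheme of $B$ is smooth. The obstructions to extending $\cL'$ to two lifts of
the scheme differ by the contraction of their difference class with the first Chern
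class $\ell$ of $\cL'|_B$. We conclude that $\kappa(\xi)\ctr\ell=0$. \qed

\subsection{Proof of Theorem \ref{thm:Riemann} (ii)}
Let $\cY$ be a family over a smooth connected curve $S$ with $\cY_0=\cX$. We must show
that all of its closed fibres are equivalent.

By (i) and the hypothesis, every trivialization has zero obstruction. Starting from the
identity, we obtain a compatible system of trivializations of all orders. It defines an
$S$-morphism $\Spec\CC[\![t]\!]\to\Isom_S(\cX\otimes\cO_S,\cY)$. The generic fibre of this
space is thus nonempty, so $\cY$ becomes constant over a finite extension of the function
field of $S$. Spreading out, we find an \'etale morphism $S'\to S$, with nonempty image
$S^\circ$, over which $\cY$ is constant.

It remains to treat the finitely many points outside $S^\circ$. Consider
\[
\cI=\Isom_{S\times S}({\rm pr}_1^*\cY,{\rm pr}_2^*\cY).
\]
Its pull-back to $S'\times S'$ is $\Aut(\cX)\times S'\times S'$, so $\cI$ is smooth over
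$S^\circ\times S^\circ$. The identity functors give a section of $\cI$ over the diagonal.
This section is connected and meets the smooth locus, so by Lemma \ref{lem:smooth} it lies
in the smooth locus. Smooth morphisms are open. Hence, for every closed point $s\in S$, we
have $\cY_{s'}\cong\cY_s$ for all $s'$ in a neighbourhood of $s$. Since $S$ is connected,
all closed fibres are equivalent. \qed

\section{The categories $\cX_p$ are isolated}\label{sec:isolated}
We construct an abelian family on $\cX_p$, compute $\kappa$, and apply
Theorem \ref{thm:Riemann}.

\subsection{The map $c$ for the cubic curve}
The pair $(J,\varrho)$ is an abelian family on $D^b(E)$. Let
$c_J\colon\HH^1(E)\to H^1(J,\cO)$ be its map \eqref{eq:Ad}.

\begin{lem}\label{lem:c}
If $u$ is a nonzero element of $\Lie F\subset\HH^1(E)$, then the restriction of $c_J(u)$
to $F$ is nonzero.
\end{lem}
\begin{proof}
We first show that $c_J$ is injective. Write
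$u=(\partial,\eta)\in H^0(T_E)\oplus H^1(\cO_E)$. The class $\eta$ acts on complexes by
multiplication, and $\partial$ acts by contraction with the Atiyah class. So the left and
right actions of $u$ on a kernel $\cK$ on $J\times E\times E$ differ by
\[
\pm({\rm pr}_2^*\eta-{\rm pr}_1^*\eta)\cdot\id_\cK\ \pm\ (\partial_1+\partial_2)\ctr{\rm at}(\cK),
\]
where the indices refer to the two copies of $E$. The kernel of $\varrho$ is the
Poincar\'e bundle, placed on the graph $\{z_2=z_1+x\}$. On this graph,
${\rm pr}_2^*\eta-{\rm pr}_1^*\eta$ is the pull-back $x^*\eta$ from the first factor of
$J$. The graph is invariant under simultaneous translation of $z_1$ and $z_2$, so the
second term is multiplication by $\partial\ctr c_1(\cP)$. This class is pulled back from
the second factor of $J$, and is nonzero if $\partial\ne0$. Thus
\[
c_J(\partial,\eta)=\pm x^*\eta\pm\partial\ctr c_1(\cP),
\]
and $c_J$ is injective.

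The families $g\varrho g^{-1}$ and $(g_*)^*\varrho$ have the same classifying morphism,
so they differ by a line bundle on $J$. Such a line bundle does not affect conjugation,
and hence $c_J(\Ad_g^{-1}u)=(g_*)^*c_J(u)$. For $0\neq u\in\Lie F$, the class $c_J(u)$ is
therefore nonzero and invariant under $g_*$. Its pull-back under the endomorphism
$1+g_*+g_*^2$ of $J$ is $3c_J(u)\neq0$. This endomorphism factors through $F$, and the
lemma follows.
\end{proof}

\subsection{An abelian family on $\cX_p$}
Set $B=F^3$. Fix a linear co-ordinate on $\Lie F$, and let $z_1,z_2,z_3$ be the resulting
co-ordinates on $\Lie B$.

\begin{pro}\label{pro:family}
There is an abelian family $(B,\rho)$ on $\cX_p$ with the following property. If
$u_i\in\HH^1(\cX_p)$ corresponds to $\partial/\partial z_i$, then
\begin{equation}\label{eq:c}
c(u_i)=\mu\,[d\bar z_i],\qquad i=1,2,3,
\end{equation}
for a constant $\mu\neq0$ which does not depend on $i$.
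\end{pro}
\begin{proof}
Let $\rho^{(1)}$ be the restriction of $\varrho\boxtimes\varrho\boxtimes\varrho$ to
$B\subset J^3$. Each of its members commutes with $\gamma$ up to isomorphism. Hence
$\gamma\rho^{(1)}\gamma^{-1}\cong\rho^{(1)}\otimes\Lambda$ for a line bundle $\Lambda$ on
$B$. Iterating $3p$ times shows that $\Lambda^{3p}$ is trivial. In particular
$\Lambda\in\Pic^0(B)$, so $\Lambda$ becomes trivial after pull-back by multiplication by
$3p$. Let $\ov\rho$ be the pull-back of $\rho^{(1)}$ by this isogeny. Then
$\gamma\ov\rho\gamma^{-1}\cong\ov\rho$.

The object $\ov\rho$ is simple and has no negative self-extensions. The only obstruction
to linearizing it for the conjugation action lies in $H^2(G,\CC^\times)$, which is zero
because $G$ is cyclic. After twisting by a character, we may assume that the
linearization is the trivial one on $\ov\rho_0=\id$.

Equivariant endofunctors of $D^b(A)$ induce endofunctors of $\cX_p$. This gives a
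$B$-linear monoidal functor
\[
\bigl(\End(D^b(A))\otimes D^b(B)\bigr)^G\longrightarrow\End(\cX_p)\otimes D^b(B).
\]
On self-extensions of the unit, it induces the tensor product of $H^*(B,\cO)$ with the
isomorphism $\HH^*(A)^G\cong\HH^*(\cX_p)$ of Lemma \ref{lem:free}. Let $\rho$ be the
image of $\ov\rho$. It is a family of autoequivalences with $\rho_0\cong\id$. By
functoriality, the differential of its classifying morphism is that of $\ov\rho$, and
$\Ad_\rho$ is the restriction of $\Ad_{\ov\rho}$ to the invariants.

At every point of $B$, this differential is $3p$ times the identification of $\Lie F^3$
with $V=\HH^1(\cX_p)$. So the classifying morphism is \'etale. Finally, $\ov\rho$ is the
external product of three copies of one family over $F$. Hence $c(u_i)$ is the pull-back,
by the $i$th projection, of one class in $H^1(F,\cO)$. That class is nonzero by
Lemma \ref{lem:c}.
\end{proof}

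\subsection{Proof of Theorem \ref{thm:main} (iii)}
By \eqref{eq:HH}, every class in $\HH^2(\cX_p)$ has the form
$\xi=\sum_{i<j}\Xi_{ij}u_iu_j$ for a skew-symmetric matrix $\Xi$. By \eqref{eq:kappa} and
\eqref{eq:c},
\[
\kappa(\xi)=\mu\sum_{i,j}\Xi_{ij}\,[d\bar z_i]\otimes\frac{\partial}{\partial z_j}.
\]
Up to a nonzero constant, an ample class on $B$ is
$\ell=\sum_{j,k}H_{jk}[dz_j\wedge d\bar z_k]$ for a positive definite Hermitian matrix $H$.
So $\kappa(\xi)\ctr\ell$ is a nonzero multiple of
\[
\sum_{i,k}(\Xi H)_{ik}\,[d\bar z_i\wedge d\bar z_k].
\]
Suppose that this vanishes. Then $\Xi H$ is symmetric, and since $\Xi$ is skew-symmetric
we get $\Xi H+H^{T}\Xi=0$. Multiplying by the conjugate transpose $\Xi^*$ and taking the
trace gives
\[
\operatorname{tr}(\Xi H\Xi^*)+\operatorname{tr}(\Xi^*H^{T}\Xi)=0.
\]
Both $H$ and $H^T$ are positive definite, so $\Xi=0$. By Theorem \ref{thm:Riemann} (ii),
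$\cX_p$ is isolated. \qed

\medskip
This completes the proof of Theorem \ref{thm:main}, and hence of Theorem \ref{thm:intro}.
Since there are infinitely many primes $p\equiv5\pmod6$, Corollary \ref{cor:intro} follows.

\end{document}
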